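\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,xspace}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GT}{\mathscr{G}_T}
\newcommand{\GS}{\mathscr{G}_S}
\newcommand{\RT}{\mathscr{R}_T}
\newcommand{\RS}{\mathscr{R}_S}
\newcommand{\RB}{\mathscr{R}_B}
\newcommand{\fn}[1]{\textnormal{\textsc{#1}}}
\newcommand{\comp}{\fn{complete}\xspace}
\newcommand{\parent}{\fn{parent}\xspace}
\newcommand{\restr}{\fn{restr}\xspace}
\newcommand{\can}{\fn{can}\xspace}
\newcommand{\name}{\fn{name}\xspace}
\newcommand{\cand}{\fn{cand}\xspace}
\newcommand{\rt}{\fn{root}\xspace}

\title{Listing Maximal Solutions in Strongly Accessible\\ Set Systems: A Short Proof}
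\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conte, Grossi, Marino and Versari proved that the maximal solutions of a commutable set system can be listed with a delay governed by the so-called restricted problem, and with additional space proportional to the size of one solution. We give a short, self-contained proof. Every way of building a solution one element at a time is mapped to a maximal solution, and each maximal solution is named after the lexicographically first sequence mapped to it. Deleting the last element of a name then gives a reverse search tree, and a three-line lemma shows how to compute names. The proof covers all strongly accessible set systems, keeps the space bound, and saves a factor of $q$, the largest size of a solution, in one of the two terms of the delay.
\end{abstract}

\section{Introduction}

Listing the maximal subgraphs with a given property is a classical task, with uses in network analysis, bioinformatics and databases. Since the work of Tsukiyama et al.~\cite{TIAS} and Lawler et al.~\cite{LLR}, the standard approach has been to obtain new solutions by forcing one more element into a known one. The hard part is to avoid repetitions without remembering the output, which may be exponentially large. For connected hereditary properties this was left open by Cohen et al.~\cite{CKS} and solved by Conte et al.~\cite{CGMV}. This paper gives a simpler proof of their result.

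\paragraph*{Set systems and maximality.}
Let $\U=\{1,\dots,n\}$, and let $\F\subseteq 2^{\U}$ be a family of \emph{solutions} with $\emptyset\in\F$. We write $X+y$ for $X\cup\{y\}$. The system $(\U,\F)$ is \emph{strongly accessible} if for all solutions $X\subsetneq Y$ some $y\in Y\setminus X$ has $X+y\in\F$. It is \emph{commutable} if, in addition, for all solutions $\emptyset\ne X\subsetneq Y$ and all $a,b\in Y\setminus X$,
\[
X+a\in\F \ \text{ and }\ X+b\in\F \quad\Longrightarrow\quad X+a+b\in\F .
\]
Systems closed under taking subsets are commutable. So are \emph{connected hereditary} systems, whose solutions are connected vertex sets of a graph and are closed under taking connected subsets. Indeed, $y$ can be any vertex of $Y\setminus X$ adjacent to $X$ (any vertex of $Y$ if $X=\emptyset$), and $X+a+b$ is connected.

We use the cost measures of~\cite{CGMV}, counting space in words. Let $q\ge1$ be the largest size of a solution, and $\alpha$ the number of inclusion-maximal solutions. A membership test for $\F$ takes time $\GT=\mathrm{poly}(n)$ and space $\GS=\Omega(q)$. For a maximal solution $P$ and $w\notin P$, the \emph{restricted problem} asks for the family $\restr(P,w)$ of all $R\neq P$ that are maximal among the solutions contained in $P+w$. Each such family can be listed in time $\RT$ and space $\RS$, and $\RB\ge 1$ bounds its size.

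\paragraph*{Results.}
We prove the following theorem, where the \emph{delay} bounds the time before the first output, between consecutive outputs, and after the last one.

\begin{theorem}\label{thm:main}
The maximal solutions of any strongly accessible set system can be listed, each exactly once,
\begin{itemize}
\item[(a)] with delay $O(q\,2^q n^2\,\GT)$ and space $O(\GS)$;
\item[(b)] with delay $O(n\,\RT+q^2n^2\,\GT\,\RB)$ and space $O(\GS+\RS)$.
\end{itemize}
\end{theorem}

Part~(b) contains the main result of~\cite[Theorems~25 and~26]{CGMV}, which assumes commutability and has $q^3$ in place of $q^2$. Part~(a) is their bound for general systems~\cite[Lemma~17 and Theorem~26]{CGMV}. We also derive the two consequences drawn there (Corollaries~\ref{cor:bc} and~\ref{cor:total}). The hardness results of~\cite{CGMV} are a separate matter and are not treated here.

\paragraph*{Techniques.}
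Reverse search~\cite{AF} needs a parent function that is both computable and acyclic. Usually the parent is defined by an algorithm, and acyclicity has to be proved. We proceed in the opposite direction. Our parent is defined by a minimum over exponentially many sequences, so that acyclicity is a single inequality. Then Lemma~\ref{lem:name} shows that this minimum is one of at most $q+1$ known sequences. Neither step depends on how one moves between solutions, so the same argument gives both parts of Theorem~\ref{thm:main}.

\section{Related work}

\paragraph*{Framework by Conte et al.}
The restricted problem goes back to~\cite{LLR,CKS}. From~\cite{CGMV} we take greedy completion, the canonical order, and the tree used for part~(a). To exploit the restricted problem, that paper recovers a prefix of the child from a restricted solution. This requires a second canonical order, based on layers around a source that can change during a completion, and an exchange argument that relies on commutability. We never recover the prefix, and need none of these ingredients.

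\paragraph*{Proximity search and canonical paths.}
Proximity search~\cite{CGMUV} and Cao's solution maps~\cite{Cao} give short proofs that all solutions are reachable, but a plain traversal stores them all. The polynomial space variant in~\cite{CGMUV} builds on~\cite{CGMV}.

The work closest to ours is by Brosse, Limouzy and Mary~\cite{BLM}. They obtain polynomial delay and space for set systems having a proximity searchable, prefix-closed ordering scheme. Their theorem already implies that commutability can be dropped when the restricted problem is solvable in polynomial time. They compute the parent of $S$ by rebuilding a canonical path from the root to $S$ and taking its last solution before $S$. The routine \parent in Section~\ref{sec:refined} is an instance of their idea. Since these paths need not be paths of the resulting tree, they prove separately that the parent relation is an arborescence, starting from a lemma that compares the canonical orders of two solutions.

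Our contribution is to replace that analysis by Definition~\ref{def:name} and Lemma~\ref{lem:name}. We use no proximity measure, and never compare the paths or the canonical orders of different solutions. The proof of Lemma~\ref{lem:name} is the usual first-difference argument for greedy orders, also found in~\cite{CGMV,BLM}, applied here once and inside a single solution.

\section{Enumeration Framework for Strongly Accessible Set Systems}\label{sec:framework}

\subsection{Roadmap}

Throughout, $(\U,\F)$ is strongly accessible. Section~\ref{sec:names} turns any \emph{completion rule} into a tree on the maximal solutions. Sections~\ref{sec:basic} and~\ref{sec:refined} give the rules for parts~(a) and~(b), and can be read independently. Section~\ref{sec:stateless} traverses the tree.

\subsection{Using reverse search: naming the solutions}\label{sec:names}

For $X\in\F$ and $X\subseteq A\subseteq\U$, let $X^+_A=\{y\in A\setminus X: X+y\in\F\}$. The routine $\comp(X,A)$ adds $\min X^+_A$ to $X$ until $X^+_A$ is empty, and returns $X$. By strong accessibility, the result is maximal among the solutions contained in $A$. In particular,
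\begin{equation}\label{eq:full}
\comp(X,A)=A\qquad\text{if } A\in\F .
\end{equation}
We store solutions as sorted linked lists. One scan of $A$ alongside $X$ finds $\min X^+_A$ in time $O(n\GT)$, so \comp takes time $O(qn\GT)$ and space $O(\GS)$.

A sequence of distinct elements is \emph{feasible} if each of its prefixes, viewed as a set, is a solution. Where a set is expected, a sequence stands for the set of its elements. We order feasible sequences lexicographically by $\prec$, with every sequence preceding its proper extensions. Thus the empty sequence $\varepsilon$ comes first.

For $S\in\F$, the \emph{canonical order} $\can(S)$ is the feasible sequence of the elements added by $\comp(\emptyset,S)$. By~\eqref{eq:full}, it lists all of $S$. We write $S[i]$ for its prefix of length $i$.

\begin{definition}\label{def:name}
A \emph{completion rule} is any map $\rho$ that sends each feasible sequence $u$ to a maximal solution $\rho(u)\supseteq u$. Given $\rho$ and a maximal solution $S$, let
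\[
\name(S)=\text{the $\prec$-least feasible sequence $u$ with }\rho(u)=S .
\]
Let $\rt=\rho(\varepsilon)$. For $S\ne\rt$, write $\name(S)=vw$, where $w$ is the last element, and let $\parent(S)=\rho(v)$.
\end{definition}

Names exist because $\rho(\can(S))$ contains $S$, and so equals $S$ by maximality. Moreover,
\begin{equation}\label{eq:descent}
\name(\parent(S))\ \preceq\ v\ \prec\ vw\ =\ \name(S).
\end{equation}
Hence \emph{\parent defines a tree on all the maximal solutions, rooted at \rt}. The next lemma makes this tree computable.

\begin{lemma}\label{lem:name}
For every completion rule $\rho$ and maximal solution $S$, $\name(S)$ is the shortest prefix of $\can(S)$ that $\rho$ maps to $S$.
\end{lemma}
\begin{proof}
We have $\name(S)\preceq\can(S)$. If $\name(S)$ is not a prefix of $\can(S)$, then they begin with $px$ and $py$ respectively, for some sequence $p$ and elements $x<y$. But $px$ is feasible and $x\in\rho(\name(S))=S$, which contradicts $y=\min p^+_S$. So $\name(S)$ is a prefix, and among prefixes the shorter ones come first.
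\end{proof}

To traverse the tree we need two routines: one for \parent, and one generating a list $\cand(P)$ of maximal solutions that includes all the children of $P$. This list may have repetitions, and may contain solutions that are not children of $P$.

\subsection{Using reverse search: the basic rule}\label{sec:basic}

\begin{lemma}\label{lem:basic}
Let $\rho(u)=\comp(u,\U)$. Then \parent takes time $O(qn\GT)$ and space $O(\GS)$, and every child of $P$ occurs in
\[
\cand(P)=\bigl[\,\comp(Y+w,\U)\ :\ Y\subseteq P,\ w\in\U,\ Y+w\in\F\,\bigr].
\]
\end{lemma}
\begin{proof}
A child with name $vw$ is obtained from $Y=v\subseteq\rho(v)=P$.

Let $S\ne\rt$ be maximal, with $\can(S)=s_1\dots s_k$. Call an index $i$ a \emph{deviation} if $s_i\ne\min S[i-1]^+_{\U}$. The run of $\comp(S[j],\U)$ follows $\can(S)$ up to the first deviation $i>j$, if any. There it adds an element smaller than $s_i=\min S[i-1]^+_S$, hence outside $S$. Thus $\rho(S[j])=S$ if and only if no deviation exceeds $j$. By Lemma~\ref{lem:name}, $\name(S)=S[i]$ for the last deviation $i$. We find $i$ and $\parent(S)=\comp(S[i-1],\U)$ with $O(q)$ scans.
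\end{proof}

\section{Refined Framework via the Restricted Problem}\label{sec:refined}

We now let $\rho$ read its argument one element at a time, forcing each element into the current maximal solution while keeping those already read:
\begin{equation}\label{eq:rule}
\begin{aligned}
\rho(\varepsilon)&=\comp(\emptyset,\U),\\
\rho(vw)&=\comp\bigl(\comp(vw,\ \rho(v)+w),\ \U\bigr).
\end{aligned}
\end{equation}
By induction $v\subseteq\rho(v)$, so the inner call is legal, and $\rho(vw)$ is a maximal solution containing $vw$. Hence~\eqref{eq:rule} is a completion rule.

\begin{algorithm}[ht]
\caption{$\parent(S)$ under rule~\eqref{eq:rule}, for a maximal solution $S\neq\rt$}\label{alg:parent}
\DontPrintSemicolon
$X\gets\emptyset$;\quad $Q\gets\rt$\;
\While{$Q\ne S$}{
  $w\gets\min X^+_S$;\quad $X\gets X+w$;\quad $P\gets Q$\;
  $Q\gets\comp(\comp(X,P+w),\U)$\;
}
\Return{$P$}
\end{algorithm}

\begin{lemma}\label{lem:refined}
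Under rule~\eqref{eq:rule}, \parent takes time $O(q^2n\GT)$ and space $O(\GS)$, and every child of $P$ occurs in
\[
\cand(P)=\bigl[\,\comp(R,\U)\ :\ w\in\U\setminus P,\ R\in\restr(P,w)\,\bigr].
\]
\end{lemma}
\begin{proof}
After $i$ iterations, Algorithm~\ref{alg:parent} has $X=S[i]$ and $Q=\rho(S[i])$. By Lemma~\ref{lem:name}, it stops when $S[i]=\name(S)$, and returns $\rho(S[i-1])=\parent(S)$. It makes at most $q$ iterations, each of cost $O(qn\GT)$, and stores $O(1)$ solutions.

Let $S$ be a child of $P$ with name $vw$. Then $P=\rho(v)$ and $S=\comp(R,\U)$, where $R=\comp(vw,P+w)$ is maximal among the solutions contained in $P+w$. Since $S\ne P$ by~\eqref{eq:descent}, we have $R\ne P$, and so $w\notin P$ by~\eqref{eq:full}. Thus $R\in\restr(P,w)$.
\end{proof}

\begin{example}
Consider the induced trees of the cycle $1,2,3,4$. The maximal ones are the four triples, and $\rt=\{1,2,3\}$. For $S=\{1,3,4\}$ we have $\can(S)=\langle1,4,3\rangle$. Rule~\eqref{eq:rule} maps its nonempty prefixes to $\{1,2,3\}$, $\{1,2,4\}$ and $S$. So $\name(S)=\langle1,4,3\rangle$ and $\parent(S)=\rho(\langle1,4\rangle)=\{1,2,4\}$. The name of this parent is $\langle1,2,4\rangle$, which precedes $\langle 1,4\rangle$, in agreement with~\eqref{eq:descent}.
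\end{example}

\section{Stateless Enumeration and Memory Usage}\label{sec:stateless}

Algorithm~\ref{alg:tour} is the stackless traversal of Avis and Fukuda~\cite{AF}, with Uno's alternating output~\cite{Uno}. Siblings are visited in the order $<$ given by comparing their sorted lists lexicographically, and $\bot$ is a symbol smaller than every solution.

\begin{algorithm}[ht]
\caption{Stateless listing, given \parent and \cand}\label{alg:tour}
\DontPrintSemicolon
$\rt\gets\comp(\emptyset,\U)$;\quad output \rt\;
$P\gets\rt$;\quad $C\gets\bot$;\quad $\mathit{odd}\gets$ false\;
\While{true}{
  $D\gets$ the least $S\in\cand(P)$ with $S>C$, $S\ne\rt$ and $\parent(S)=P$\;
  \uIf{$D$ exists}{
    \lIf{$\mathit{odd}$}{output $D$}
    $(P,C)\gets(D,\bot)$\;
  }
  \uElseIf{$P\ne\rt$}{
    \lIf{$\mathit{odd}$}{output $P$}
    $(P,C)\gets(\parent(P),P)$\;
  }
  \lElse{stop}
  $\mathit{odd}\gets$ not $\mathit{odd}$\;
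}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:tour} with the routines of Lemma~\ref{lem:basic} for~(a), or of Lemma~\ref{lem:refined} for~(b). At the start of each iteration, $P$ is the current node, $C$ is its last visited child (or $\bot$), and $\mathit{odd}$ tells whether $P$ has odd depth. The iteration moves to the next child of $P$ if there is one, and to its parent otherwise. This is a depth-first tour, so it crosses every edge of the tree once from each endpoint. Exactly one of these two crossings starts at odd depth, and that crossing outputs the child endpoint. Hence every maximal solution is output exactly once. Since the parity alternates, the delay is at most the cost of two iterations, or of computing \rt.

An iteration generates $\cand(P)$ from scratch, tests each entry as it appears, and keeps only the least one accepted so far. In~(a) there are at most $2^qn$ pairs $(Y,w)$, each costing $O(qn\GT)$. In~(b) we solve at most $n$ restricted problems and obtain at most $n\RB$ entries, each costing $O(q^2n\GT)$. These are the stated delays.

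We store $O(1)$ solutions and the workspace of one membership test. In~(a) we also store a $q$-bit counter for $Y$. In~(b) we also store the workspace of one run of the restricted solver, which is suspended while its latest output is tested. This gives the space bounds.
\end{proof}

We turn to the two consequences. In a graph with black and white edges, a \emph{\textsc{bc}-clique} is a clique that is connected by its black edges. Maximal \textsc{bc}-cliques encode the maximal isomorphisms between connected induced subgraphs of two graphs~\cite{Koch}. We assume that the presence and colour of an edge can be read in constant time. The delay given in~\cite[Theorem~27]{CGMV} is $O(q^5n^2)$.

\begin{corollary}\label{cor:bc}
Maximal \textsc{bc}-cliques can be listed with delay $O(q^3n^2)$ and space $O(q)$.
\end{corollary}
\begin{proof}
The system is connected hereditary in the graph of black edges. Every $R\in\restr(P,w)$ contains $w$, so it lies in the clique formed by $w$ and its neighbours in $P$. Therefore $R$ is the black component of $w$ in that clique, and $\RB=1$, $\RT=O(q^2)$, $\RS=O(q)$. All membership tests in part~(b) ask whether one vertex extends a known \textsc{bc}-clique, which takes $O(q)$ time and space. Apply Theorem~\ref{thm:main}(b).
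\end{proof}

The second consequence is~\cite[Corollary~28]{CGMV}. As there, the restricted problem is regarded as a special case of the general one. That is, we consider a class of systems closed under restricting the ground set, such as the class defined by a graph property. \emph{Polynomial total time} means time polynomial in the input size and in the number of outputs.

\begin{corollary}\label{cor:total}
For strongly accessible systems, a polynomial time algorithm for the restricted problem yields polynomial delay and polynomial space for the general one. For commutable systems, the general problem is solvable in polynomial total time and polynomial space if and only if the restricted one is.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main}(b). For ``only if'', run the general algorithm on the ground set $P+w$ and discard $P$. For ``if'', it suffices to show $|\restr(P,w)|\le q\alpha$. Then $\RB$ and $\RT$ are polynomial in the input size and $\alpha$, and Theorem~\ref{thm:main}(b) applies again.

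Map each $R\in\restr(P,w)$ to the pair formed by $S=\comp(R,\U)$ and the first element of $\can(R)$. There are at most $q\alpha$ such pairs. Suppose that $R$ and $R'$ have the same pair. We show by induction on $i+j$ that $R[i]\cup R'[j]\in\F$ for $1\le i\le|R|$ and $1\le j\le|R'|$. If $i=1$ or $j=1$, this set is $R'[j]$ or $R[i]$. Otherwise let $X=R[i-1]\cup R'[j-1]$, and let $a$ and $b$ be the last elements of $R[i]$ and $R'[j]$. By induction, $X$, $X+a$ and $X+b$ are nonempty solutions contained in $S$. So $X+a+b$ is either one of them or a solution by commutability. In the end $R\cup R'$ is a solution contained in $P+w$, and maximality gives $R=R'$.
\end{proof}

\section{Conclusions}

Any map from feasible sequences to maximal solutions containing them yields a reverse search tree, whose parent function is found by evaluating the map on the prefixes of one sequence. Two choices of this map give the two bounds of~\cite{CGMV}. Commutability plays no role in Theorem~\ref{thm:main}, and we used it only to count restricted solutions in Corollary~\ref{cor:total}. Our parent for part~(b) costs up to $2q$ completions, against the equivalent of $O(1)$ for part~(a). We do not know whether this gap is necessary for general strongly accessible systems.

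\begin{thebibliography}{99}

\bibitem{AF} D.~Avis and K.~Fukuda. Reverse search for enumeration. \emph{Discrete Appl. Math.}, 65:21--46, 1996.

\bibitem{BLM} C.~Brosse, V.~Limouzy, and A.~Mary. Polynomial delay algorithm for minimal chordal completions. In \emph{Proc. ICALP}, 2022. arXiv:2107.05972.

\bibitem{Cao} Y.~Cao. Enumerating maximal induced subgraphs. In \emph{Proc. ESA}, 2023. arXiv:2004.09885.

\bibitem{CKS} S.~Cohen, B.~Kimelfeld, and Y.~Sagiv. Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties. \emph{J. Comput. Syst. Sci.}, 74:1147--1159, 2008.

\bibitem{CGMUV} A.~Conte, R.~Grossi, A.~Marino, T.~Uno, and L.~Versari. Proximity search for maximal subgraph enumeration. arXiv:1912.13446. Preliminary version by A.~Conte and T.~Uno in \emph{Proc. STOC}, 2019.

\bibitem{CGMV} A.~Conte, R.~Grossi, A.~Marino, and L.~Versari. Listing maximal subgraphs in strongly accessible set systems. arXiv:1803.03659, 2018. Statement numbers and bounds refer to this version. Journal version: Listing maximal subgraphs satisfying strongly accessible properties, \emph{SIAM J. Discrete Math.}, 33, 2019.

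\bibitem{Koch} I.~Koch. Enumerating all connected maximal common subgraphs in two graphs. \emph{Theoret. Comput. Sci.}, 250:1--30, 2001.

\bibitem{LLR} E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy~Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. \emph{SIAM J. Comput.}, 9:558--565, 1980.

\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J. Comput.}, 6:505--517, 1977.

\bibitem{Uno} T.~Uno. Two general methods to reduce delay and change of enumeration algorithms. Technical report, National Institute of Informatics, Tokyo, 2003.

\end{thebibliography}

\end{document}
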